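\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\newcommand{\N}{\nabla}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}
\newcommand{\vp}{\varphi}
\newcommand{\bi}{{\bar i}}
\newcommand{\bj}{{\bar j}}
\newcommand{\PP}{\mathbb{CP}}
\newcommand{\TT}{\mathbb T}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Static Metrics of Hermitian Curvature Flow on Complex Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the conformally K\"ahler static metrics of Hermitian curvature flow
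on compact complex surfaces. Non-K\"ahler ones exist on exactly two surfaces,
$\PP^1\times\PP^1$ and the del Pezzo surface of degree six. On each they form a
noncompact two-parameter family issuing from the K\"ahler-Einstein metric. A
pinching theorem, which assumes nothing about the conformal class, shows that
this family is a whole connected component of the moduli space of static
metrics.
\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a Hermitian metric on a compact connected complex manifold $M$ of
dimension $n$. Write $\N$, $T$ and $\Omega$ for the Chern connection, its
torsion and its curvature. Set $S_{i\bj}=g^{k\bar l}\Omega_{k\bar l i\bj}$,
$s=\tr_g S$ and $w_i=T_{ij}^j$. Streets and Tian \cite{ST} introduced the
Hermitian Hilbert functional
\[
\mathbb F(g)=\Big(\int_M dV\Big)^{\frac{1-n}{n}}
\int_M\Big(s-\tfrac14|T|^2-\tfrac12|w|^2\Big)\,dV
\]
and called its critical points \emph{static}. They are the solutions of
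\begin{equation}\label{static}
S-Q=\lambda g,\qquad \lambda\in\mathbb R,
\end{equation}
where $Q$ is a quadratic expression in $T$ recalled in section 2. Equivalently,
they are the fixed points, up to scale, of Hermitian curvature flow (HCF)
$\del_t g=-S+Q$. K\"ahler static metrics are K\"ahler-Einstein. The problem of
classifying static metrics is posed in \cite{ST}, where it is suggested that
they might all be K\"ahler.

Locally homogeneous counterexamples have since been found on quotients of
complex semisimple groups \cite{LPV} and on Hopf surfaces \cite{PP}. These
manifolds carry no K\"ahler metric, so the examples leave open whether the
equation forces the K\"ahler condition on a K\"ahler surface. We show that it
does not, and we find all conformally K\"ahler solutions on surfaces.

\begin{thm}\label{classthm}
Suppose a compact complex surface $M$ carries a static metric which is conformal
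to a K\"ahler metric but is not K\"ahler. Then $\lambda>0$, and $M$ is either
$\PP^1\times\PP^1$ or the blow-up of $\PP^2$ at three non-collinear points.
\end{thm}

Both surfaces are toric. Let $\TT\subset\Aut(M)$ be the compact two-torus and
$\ft$ its Lie algebra. Let $W$ be the symmetry group of the fan, which is
dihedral of order $8$ or $12$.

\begin{thm}\label{existthm}
On each of these two surfaces there is a family $g_\xi$, $\xi\in\ft$, of
conformally K\"ahler static metrics with $\lambda=1$, continuous in the
$C^\infty$ topology, with the following properties.
\begin{enumerate}
\item The metric $g_0$ is K\"ahler-Einstein, and $g_\xi$ is not K\"ahler for
$\xi\neq0$.
\item All $g_\xi$ have the same volume, and so the same value of $\mathbb F$.
\item Up to scaling and automorphisms, every conformally K\"ahler static metric
on $M$ equals $g_\xi$ for some $\xi$, which is unique modulo $W$.
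\end{enumerate}
\end{thm}

In particular a compact surface admits a conformally K\"ahler static metric if
and only if it admits a K\"ahler-Einstein metric. There is also a consequence
for the flow. It is proved in \cite{ST} that normalized HCF starting near a
K\"ahler-Einstein metric with $c_1\leq0$ converges to a K\"ahler-Einstein
metric. For $c_1>0$ that paper points to the drift of the K\"ahler class as an
obstacle. Theorem \ref{existthm} exhibits a different one: non-K\"ahler fixed
points can accumulate at the K\"ahler-Einstein metric.

Our last theorem concerns arbitrary static metrics. On a surface the function
$\nu=g^{i\bj}\N_{\bj}w_i$ is real, and we set $A=\lambda+\nu$.

\begin{thm}\label{pinchthm}
A static metric on a del Pezzo surface of degree at least five is conformally
K\"ahler if and only if
\begin{equation}\label{pinch}
2A>\lambda\qquad\text{and}\qquad |\del w|^2<2A(2A-\lambda)
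\end{equation}
at every point.
\end{thm}

\begin{cor}\label{compcor}
On the two surfaces of Theorem \ref{classthm}, consider the space of all static
metrics modulo scaling and automorphisms. The connected component of the
K\"ahler-Einstein metric consists exactly of the classes of the metrics $g_\xi$.
\end{cor}

These results do not settle the whole classification problem. We have not been
able to decide whether \eqref{pinch} always holds, and we do not treat surfaces
with odd first Betti number.

The closest earlier classifications concern two other Einstein conditions on
Hermitian surfaces. If $Q$ is dropped from \eqref{static}, Gauduchon and Ivanov
\cite{GI} showed that non-K\"ahler solutions occur only on Hopf surfaces. For
the Riemannian Einstein equation, LeBrun \cite{LeB1} showed that the only
non-K\"ahler Hermitian solutions are the Page metric and the Chen-LeBrun-Weber
metric \cite{CLW}, on the blow-ups of $\PP^2$ at one and two points. Theorem
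\ref{classthm} excludes those two surfaces, and our solutions are not isolated.
Corollary \ref{compcor} is an analogue of the main result of \cite{LeB2}, with a
different proof.

We use several known ideas. That the conformal factor is a Killing potential
parallels results of Derdzi\'nski \cite{Der} for Einstein metrics and of Inoue
\cite{Inoue} for critical points of Perelman's entropy. The trace of
\eqref{static} then becomes a weighted constant scalar curvature equation in the
sense of Lahdili \cite{Lah}. As in \cite{CLW}, a solution of the scalar equation
solves the full system when it lies in the right K\"ahler class. Here that class
can be written down explicitly. The $C^0$ estimate follows Wang and Zhu
\cite{WZ}.

The paper is arranged as follows. Section 2 gives the static equation on a
surface and an explicit solution. Section 3 reduces the conformally K\"ahler
case to toric del Pezzo surfaces. Theorem \ref{classthm} is proved in section 4
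and Theorem \ref{existthm} in section 5. Section 6 contains the proof of Theorem
\ref{pinchthm}, and section 7 lists some open questions.

\section{The Static Equation on Surfaces}

We write $\omega=\sqrt{-1}g_{i\bj}dz^i\wedge d\bar z^j$ and
$\Delta=g^{i\bj}\del_i\del_{\bj}$, and we identify Hermitian tensors with real
$(1,1)$-forms. Tensor computations are made in a unitary frame, summing over
repeated indices. The tensor in \eqref{static} is
$Q=\frac12Q^1-\frac14Q^2-\frac12Q^3+Q^4$, where
\begin{gather*}
Q^1_{i\bj}=T_{ik\bar m}\overline{T_{jk\bar m}},\qquad
Q^2_{i\bj}=\overline{T_{km\bi}}\,T_{km\bj},\qquad
Q^3_{i\bj}=w_iw_{\bj},\\
Q^4_{i\bj}=\tfrac12\big(w_m\overline{T_{mj\bi}}+w_{\bar m}T_{mi\bj}\big).
\end{gather*}

\begin{lemma}\label{surfacelemma}
A Hermitian metric on a surface is static if and only if
\begin{equation}\label{surface}
S=(\lambda+|w|^2)g-w\otimes\bar w.
\end{equation}
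Suppose $g=e^\vp\gamma$, where $\gamma$ is K\"ahler with Ricci tensor $\rho$.
Taking norms and Laplacians with respect to $\gamma$, we have
\begin{equation}\label{Edef}
E:=S-Q-\lambda g=\rho+\del\vp\otimes\delb\vp
-\big(\Delta\vp+|\del\vp|^2+\lambda e^\vp\big)\gamma .
\end{equation}
\begin{proof}
On a surface $T_{ij}^k=w_i\delta_j^k-w_j\delta_i^k$, that is,
$\del\omega=w\wedge\omega$. Hence $Q^1=|w|^2g$ and
$\frac12Q^2=Q^4=|w|^2g-w\otimes\bar w$. It follows that
$Q=|w|^2g-w\otimes\bar w$. If $g=e^\vp\gamma$, then $w=\del\vp$ and
$S=\rho-(\Delta\vp)\gamma$.
\end{proof}
\end{lemma}

\begin{example}\label{example}
Let $(X,\omega_X)$ and $(\PP^1,\omega_1)$ be K\"ahler-Einstein with constant
$1$. For a positive function $U$ on $X$, consider $\omega_X+U\omega_1$. We have
$S=\omega_X+(1-U\Delta\log U)\omega_1$ and $Q=U|\del\log U|^2\omega_1$, so
\[
S-Q=\omega_X+(1-\Delta U)\omega_1 .
\]
The metric is therefore static whenever $U=1+\ell$ with $\Delta\ell=-\ell$ and
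$|\ell|<1$. Taking $X=\PP^{n-1}$ gives non-K\"ahler static metrics arbitrarily
close to a K\"ahler-Einstein metric in every dimension $n\geq2$. For $n=2$ the
metric is conformally K\"ahler, so it belongs to the family of Theorem
\ref{existthm}.
\end{example}

\section{Conformally K\"ahler Solutions}

In sections 3--5, $M$ is a compact surface and $g=e^\vp\gamma$ with $\gamma$
K\"ahler. All derivatives and norms in these sections are those of $\gamma$. Its
scalar curvature is $R=\tr\rho$, and we write $\vp_{ij}=\N_j\N_i\vp$.

\begin{lemma}\label{bianchi}
For any $\gamma$, $\vp$ and $\lambda$, the tensor $E$ in \eqref{Edef} satisfies
\[
\N_j(e^\vp E_{i\bj})-e^\vp\del_i\tr E=\N_{\bj}(e^\vp\vp_{ij}).
\]
\begin{proof}
We have $\tr E=R-2\Delta\vp-|\del\vp|^2-2\lambda e^\vp$. Since
$\N_j\rho_{i\bj}=\del_iR$,
\[
\N_jE_{i\bj}-\del_i\tr E
=\vp_{ij}\vp_{\bj}+(\Delta\vp+\lambda e^\vp)\vp_i+\del_i\Delta\vp .
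\]
Now substitute
\begin{equation}\label{commute}
\del_i\Delta\vp=\N_{\bj}\vp_{ij}-\rho_{i\bj}\vp_j
=\N_{\bj}\vp_{ij}-E_{i\bj}\vp_j-(\Delta\vp+\lambda e^\vp)\vp_i
\end{equation}
and multiply by $e^\vp$.
\end{proof}
\end{lemma}

\begin{prop}\label{structure}
Suppose $g=e^\vp\gamma$ is static. Then $\vp$ is a Killing potential, and
\begin{equation}\label{Ceq}
2\Delta\vp=Ce^{-\vp}-\lambda e^\vp
\end{equation}
for a constant $C$. If $\vp$ is not constant, then $\lambda>0$. After scaling
$g$ so that $\lambda=1$, there is in that case a unique choice of the pair
$(\gamma,\vp)$ for which
\begin{equation}\label{normal}
\Delta\vp=-\sinh\vp,\qquad
\rho=(\cosh\vp+|\del\vp|^2)\gamma-\del\vp\otimes\delb\vp .
\end{equation}
Conversely, \eqref{normal} implies that $e^\vp\gamma$ is static with
$\lambda=1$.
\begin{proof}
Lemma \ref{bianchi} gives $\N_{\bj}(e^\vp\vp_{ij})=0$. Multiplying by
$\vp_{\bi}$ and integrating shows that $\vp_{ij}=0$, so $\vp$ is a Killing
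potential. Then \eqref{commute} reads
$\del\Delta\vp=-(\Delta\vp+\lambda e^\vp)\del\vp$. This says that
$e^\vp(2\Delta\vp+\lambda e^\vp)$ is constant.

If $\vp$ is not constant then $\Delta\vp$ takes both signs, so $C\lambda>0$. If
$C$ and $\lambda$ were negative, $\Delta\vp$ would be an increasing function of
$\vp$, contradicting the maximum principle. So both are positive, and we scale
to $\lambda=1$. Replacing $(\gamma,\vp)$ by $(e^c\gamma,\vp-c)$ multiplies $C$
by $e^{-2c}$, so exactly one choice gives $C=1$. For that choice $E=0$ gives
\eqref{normal}. The converse is immediate from \eqref{Edef}.
\end{proof}
\end{prop}

We will use the following theorem of Lahdili \cite[Appendix B]{Lah}, a weighted
form of a theorem of Calabi. Let $\gamma$ be a K\"ahler metric on a compact
manifold and $\vp$ a Killing potential. Suppose that the weighted scalar
curvature $e^\vp(R-2\Delta\vp-|\del\vp|^2)$ is a positive smooth function of
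$\vp$. Then $\gamma$ is invariant under a maximal compact torus of the reduced
automorphism group which contains the flow of $J\N\vp$.

\begin{cor}\label{toriccor}
If \eqref{normal} holds with $\vp$ nonconstant, then $M$ is a toric del Pezzo
surface, $\gamma$ is a toric metric, and $\vp$ is an affine function of the
moment map.
\begin{proof}
The eigenvalues of $\rho$ are $\cosh\vp$ and $\cosh\vp+|\del\vp|^2$, so $M$ is
del Pezzo. A del Pezzo surface with a nonzero holomorphic vector field is toric.
The equation $\tr E=0$ is
\begin{equation}\label{scalar}
e^\vp\big(R-2\Delta\vp-|\del\vp|^2\big)=2e^{2\vp},
\end{equation}
so Lahdili's theorem applies.
\end{proof}
\end{cor}

\section{The Obstruction}

We first recall the standard description of toric metrics \cite{Abreu,Don,Gui}.
On the open orbit put $t_a=\log|z_a|^2$ and write
$\gamma=\sqrt{-1}\del\delb u(t)$. The moment map $x=\N_tu$ has as its image a
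polygon $\Sigma\subset\ft^*$. Let $n_j$ be the primitive inward normals of the
edges, and let $Z_j\subset M$ be the corresponding curves. The matrix $H=D^2_tu$
is a smooth function of $x\in\Sigma$. On functions of $x$ we have
\[
\Delta f=\del_a(H_{ab}\del_bf),\qquad |\del f|^2=H_{ab}\del_af\,\del_bf,\qquad
R=-\del_a\del_bH_{ab},
\]
where $\del_a=\del/\del x_a$. The Ricci form has potential
$\psi=-\log\det D_t^2u$ and moment map
\[
p=\N_t\psi=-\Delta x .
\]
On the $j$-th edge, $Hn_j=0$ and $\ip{n_j}{p}=-1$. Thus $p$ sends the vertices
of $\Sigma$ to those of the anticanonical polygon
\[
\Pi=\{p\in\ft^*:\ip{n_j}{p}\geq-1\text{ for all }j\}.
\]
If $\rho>0$, then $p$ is a homeomorphism from $\Sigma$ to $\Pi$.

\begin{prop}\label{obstruction}
Let $(\gamma,\vp)$ be a toric solution of \eqref{normal}, with
$\vp=\ip{\xi}{x}+\mathrm{const}$ and $\xi\neq0$. Then
\begin{equation}\label{bdry}
\ip{\xi}{p}=\sinh\vp\ \text{ on }\Sigma,\qquad
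dp=\cosh\vp\,dx\ \text{ along }\del\Sigma,
\end{equation}
and
\begin{equation}\label{bary}
\int_\Pi\frac{p}{(1+\ip{\xi}{p}^2)^{3/2}}\,dp_1dp_2=0 .
\end{equation}
\begin{proof}
The first equation in \eqref{bdry} is $\Delta\vp=-\sinh\vp$. Since
$D_t^2\psi=(\del p/\del x)H$, the second equation in \eqref{normal} becomes
\begin{equation}\label{dp}
dp=\big(\cosh\vp+H(\xi,\xi)\big)dx-(H\xi)\,d\vp .
\end{equation}
Along an edge the vector $H\xi$ is tangent to the edge, so
$(H\xi)d\vp=H(\xi,\xi)dx$ there. This proves \eqref{bdry}.

After a translation and a change of coordinates in $SL(2,\mathbb R)$, we may
assume that $\vp=x_1$. Then \eqref{dp} gives $\del_1p_2=-H_{12}$, and so
\[
\del_b(e^\vp H_{2b})=e^\vp(H_{12}-p_2)=-\del_1(e^\vp p_2).
\]
The left side integrates to zero over $\Sigma$, because $Hn_j=0$ on the edges.
Hence $\oint e^\vp p_2\,dx_2=0$. Trivially also $\oint dx_2=0$. By \eqref{bdry}
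we have $dx_2=dp_2/\sqrt{1+p_1^2}$ and $e^\vp=p_1+\sqrt{1+p_1^2}$ on the
boundary. The two identities therefore become
\[
\oint_{\del\Pi}\frac{p_1p_2\,dp_2}{\sqrt{1+p_1^2}}=0,\qquad
\oint_{\del\Pi}\frac{dp_2}{\sqrt{1+p_1^2}}=0 .
\]
By Green's theorem these are the two components of \eqref{bary}.
\end{proof}
\end{prop}

\begin{proof}[Proof of Theorem \ref{classthm}]
By Proposition \ref{structure} and Corollary \ref{toriccor}, it remains to
exclude $\PP^2$ and its blow-ups at one and two points. We show that
\eqref{bary} fails on these surfaces for every $\xi\neq0$. Write
$\sigma=\ip{\xi}{p}$ and $v=(1+\sigma^2)^{-3/2}$. Use linear coordinates
$r_1,r_2,r_3$ on $\ft^*$ with $r_1+r_2+r_3=0$. The polygon of $\PP^2$ is
$\{r_i\geq-1\}$, and blowing up the $i$-th fixed point adds the constraint
$r_i\leq1$.

Since $v$ is even, the hexagon $\{|r_i|\leq1\}$ contributes nothing to
\eqref{bary}. If only the third point is blown up, the rest of $\Pi$ lies in
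$\{r_3<0\}$. If the first two points are blown up, the rest lies in $\{r_3>1\}$.
In both cases $\int_\Pi r_3v\neq0$.

Now let $M=\PP^2$, and suppose that \eqref{bary} holds. The values
$\sigma_1,\sigma_2,\sigma_3$ of $\sigma$ at the vertices have sum zero. The
Hermite-Genocchi formula for divided differences gives
\[
\int_\Pi f''(\sigma)=2|\Pi|\,f[\sigma_1,\sigma_2,\sigma_3].
\]
For $f=\arcsinh$ we have $f''(\sigma)=-\sigma v$, so this divided difference
vanishes. On the other hand,
\[
\arcsinh\sigma=\frac2\pi\int_0^1\!\!\int_0^{\pi/2}
f_{a\sin\theta}(\sigma)\,d\theta\,da,\qquad
f_c(\sigma)=\frac{\sigma}{1+c^2\sigma^2}=\re\frac{\sigma}{1+\sqrt{-1}c\sigma}.
\]
Using $\sum\sigma_j=0$ we compute
\[
f_c[\sigma_1,\sigma_2,\sigma_3]
=\re\frac{-\sqrt{-1}c}{\prod_j(1+\sqrt{-1}c\sigma_j)}
=\frac{c^4\sigma_1\sigma_2\sigma_3}{\prod_j(1+c^2\sigma_j^2)} .
\]
It follows that $\sigma_1\sigma_2\sigma_3=0$. After relabelling, $\sigma$ is a
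nonzero multiple of $r=r_1-r_2$, so $v$ is a strictly decreasing function of
$|r|$. On the segment of $\Pi$ where $r$ is fixed, $r_3$ ranges over
$[-1,2-|r|]$ and has mean $(1-|r|)/2$. Let $v_1$ be the value of $v$ at $|r|=1$.
Since $\int_\Pi r_3=0$,
\[
\int_\Pi r_3v=\int_\Pi\frac{1-|r|}{2}\,(v-v_1)>0 .
\]
This contradicts \eqref{bary}.
\end{proof}

\section{Existence and Uniqueness}

Throughout this section $M$ is one of the two surfaces of Theorem
\ref{classthm}. Then $\Pi=-\Pi$, so \eqref{bary} holds for every $\xi$.

Equation \eqref{bdry} dictates the K\"ahler class. Given $\xi\in\ft$, integrate
\[
dx=\frac{dq}{\sqrt{1+\ip{\xi}{q}^2}},\qquad q\in\del\Pi .
\]
By symmetry the resulting curve closes up, and we choose the constant of
integration so that $q\mapsto x$ is odd. The curve bounds a convex polygon
$\Sigma_\xi=-\Sigma_\xi$ with the same normals as $\Pi$. It depends smoothly on
$\xi$, and $\Sigma_0=\Pi$. Put $\vp=\ip{\xi}{x}$ and regard $q$ as a function on
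$\del\Sigma_\xi$. Then $\vp-\arcsinh\ip{\xi}{q}$ is both constant and odd, so
\begin{equation}\label{q}
\ip{\xi}{q}=\sinh\vp,\qquad dq=\cosh\vp\,dx\qquad\text{on }\del\Sigma_\xi .
\end{equation}

We call a toric metric $\gamma$ a \emph{$\xi$-solution} if its moment polygon is
$\Sigma_\xi$ and \eqref{scalar} holds with $\vp=\ip{\xi}{x}$. The left side of
\eqref{scalar} equals $-\del_a\del_b(e^\vp H_{ab})$. Let $d\mu$ be the lattice
measure on the boundary. For any toric metric with polygon $\Sigma_\xi$ and any
$f\in C^\infty(\Sigma_\xi)$, two integrations by parts give
\begin{equation}\label{ibp}
\int_{\Sigma_\xi}f\Big(-\del_a\del_b(e^\vp H_{ab})-2e^{2\vp}\Big)
=\mathcal L(f)-\int_{\Sigma_\xi}e^\vp H_{ab}\del_a\del_bf,
\end{equation}
where
\[
\mathcal L(f)=\int_{\del\Sigma_\xi}fe^\vp d\mu-2\int_{\Sigma_\xi}fe^{2\vp}.
\]

\begin{lemma}\label{futaki}
The functional $\mathcal L$ vanishes on affine functions, and
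$\int_{\Sigma_\xi}e^{2\vp}=|\Pi|$.
\begin{proof}
By continuity we may assume $\xi\neq0$, and we choose unimodular coordinates
with $\vp=x_1$. Since $\ip{n_j}{q}=-1$ on the $j$-th edge, we have
$d\mu=q_1dx_2-q_2dx_1$. Then \eqref{q} gives
$e^\vp d\mu=e^{2\vp}dx_2-d(e^\vp q_2)$, and so
\[
\mathcal L(f)=\int_{\Sigma_\xi}e^{2\vp}\del_1f+\oint e^\vp q_2\,df .
\]
Clearly $\mathcal L(1)=0$. Next,
$\mathcal L(x_2)=\oint(1+\tanh\vp)q_2\,dq_2=0$, because $q_2dq_2$ is exact and
$\tanh\vp\,q_2dq_2$ is odd. Finally $\mathcal L(x_1)=0$, because
\[
\oint e^\vp q_2\,dx_1=-\oint e^\vp dq_2
=-\frac12\oint e^{2\vp}dx_2=-\int_{\Sigma_\xi}e^{2\vp}.
\]
For the last claim, $\mathcal L(1)=0$ and \eqref{q} give
$2\int e^{2\vp}=\int_{\del\Pi}(1+\tanh\vp)\,d\mu=2|\Pi|$.
\end{proof}
\end{lemma}

The next proposition shows that on $\Sigma_\xi$ the scalar equation implies the
full system.

\begin{prop}\label{full}
Every $\xi$-solution satisfies \eqref{normal}.
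\begin{proof}
Take $\lambda=1$. We have $\tr E=0$ and $\vp_{ij}=0$. By Lemma \ref{bianchi} the
primitive $(1,1)$-form $\alpha=e^\vp E$ is coclosed. It is anti-self-dual, hence
harmonic. The curves $Z_j$ generate $H_2(M)$, so $\alpha=0$ will follow if
$\int_{Z_j}\alpha=0$ for all $j$.

Parametrize the $j$-th edge as $x_0+le$, with $e$ a primitive vector, and let
primes denote $d/dl$. Both $p$ and $q$ lie on the line $\ip{n_j}{\cdot}=-1$, and
they agree at the vertices. Hence $p=q+h(l)e$, where $h$ vanishes at both
endpoints. By \eqref{q}, on $Z_j$ we have
\[
\rho=(\cosh\vp+h')\gamma,\qquad -\Delta\vp=\sinh\vp+h\vp' .
\]
As $\N\vp$ is tangent to $Z_j$, the form
$\del\vp\otimes\delb\vp-|\del\vp|^2\gamma$ restricts to zero on $Z_j$. Therefore
\[
\alpha|_{Z_j}=e^\vp\big(\cosh\vp+h'+\sinh\vp+h\vp'-e^\vp\big)\gamma
=(e^\vp h)'\,\gamma ,
\]
and this has integral zero. So $E=0$, and \eqref{Ceq} holds. At a vertex $p=q$,
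so $\Delta\vp=-\sinh\vp$ there. Thus $C=1$.
\end{proof}
\end{prop}

\begin{lemma}\label{unique}
A $\xi$-solution is unique up to the action of $\TT^{\mathbb C}$. Its orbit
contains exactly one metric with an even potential $u(t)$.
\begin{proof}
Uniqueness is the usual convexity argument \cite{Guan}. The Legendre transforms
of the potentials of two solutions differ by a function
$f\in C^\infty(\Sigma_\xi)$, and $D^2f=H_1^{-1}-H_0^{-1}$. By \eqref{ibp},
\[
\int_{\Sigma_\xi}e^\vp\tr\big((H_0-H_1)(H_1^{-1}-H_0^{-1})\big)=0 .
\]
The integrand is positive wherever $H_0\neq H_1$. So $f$ is affine, which means
that the metrics differ by an element of $\TT^{\mathbb C}$.

The system \eqref{normal} is unchanged by $\vp\mapsto-\vp$, and
$\Sigma_\xi=-\Sigma_\xi$. By Proposition \ref{full}, if $u(t)$ is the potential
of a $\xi$-solution, then so is $u(-t)$. Hence the Legendre transform $u^*$ has
the property that $u^*(x)-u^*(-x)$ is linear. Subtracting a unique linear
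function makes $u^*$ even.
\end{proof}
\end{lemma}

Fix toric metrics $\gamma^0_\xi$ with polygon $\Sigma_\xi$, depending smoothly
on $\xi$. Any toric metric with this polygon has the form
$\gamma=\gamma_\xi^0+\sqrt{-1}\del\delb h$ for an invariant function $h$.

\begin{prop}\label{estimates}
For $\xi$ in a bounded set, the even $\xi$-solutions are uniformly equivalent to
$\gamma^0_\xi$ and are bounded in $C^k$ for every $k$.
\begin{proof}
Constants depend only on the bound for $\xi$. Note that $|\vp|\leq C$.

We first bound the Ricci curvature. From $\vp_{ij}=0$ and \eqref{normal} we get
\[
\Delta|\del\vp|^2=|\vp_{i\bj}|^2-\cosh\vp\,|\del\vp|^2,\qquad
\Delta\vp^2=2|\del\vp|^2-2\vp\sinh\vp .
\]
With $c=\sup\cosh\vp$, it follows that
$\Delta(|\del\vp|^2+c\vp^2)\geq c|\del\vp|^2-C$. The maximum principle gives
$|\del\vp|^2\leq C$, and so
\begin{equation}\label{ricci}
\gamma\leq\rho\leq C\gamma .
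\end{equation}

Next we bound $h$, following \cite{WZ}. The function $\psi$ is even and convex,
with $\N\psi\in\Pi$. Moreover
\[
\int_{\mathbb R^2}e^{-\psi}dt=|\Sigma_\xi|,\qquad
\det D^2\psi\geq\det D^2u=e^{-\psi}.
\]
Let $m=\psi(0)=\min\psi$ and $G=\{\psi\leq m+1\}$. By John's theorem, after a
unimodular change of coordinates $G$ lies between concentric discs of radii $r$
and $\sqrt2r$ about the origin. On the smaller disc the comparison principle for
the Monge-Amp\`ere operator gives
\[
\psi\leq m+1+\tfrac12e^{-(m+1)/2}(|t|^2-r^2).
\]
Evaluating at $0$ yields $|G|\leq Ce^{m/2}$. By convexity
$\{\psi\leq m+k\}\subset kG$ for $k\geq1$. Hence
$|\Sigma_\xi|\leq Ce^{-m}|G|\leq Ce^{-m/2}$, and $m\leq C$. In the original
coordinates $\N\psi$ is bounded, so $G$ contains a disc of fixed size. This
gives $m\geq-C$. Being convex and of bounded area, $G$ also has bounded
diameter. Thus $\psi\geq|t|/C-C$, and
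\[
\int_{\Sigma_\xi}|\N u^*|^4dx=\int_{\mathbb R^2}|t|^4e^{-\psi}dt\leq C .
\]
Morrey's inequality bounds the oscillation of $u^*$. The Legendre transform
preserves uniform distance, so after adding a constant we have $|h|\leq C$.

Write $\gamma^0=\gamma^0_\xi$. Since $\rho\geq0$, the Chern-Lu inequality gives
$\Delta\log\tr_\gamma\gamma^0\geq-C_1\tr_\gamma\gamma^0$. Applying the maximum
principle to $\log\tr_\gamma\gamma^0-(C_1+1)h$ shows that $\gamma^0\leq C\gamma$.
Let $F=\log(\det\gamma/\det\gamma^0)$, so that
$\sqrt{-1}\del\delb F=\rho(\gamma^0)-\rho$. By \eqref{ricci}, $F+Ch$ is
$C'\gamma^0$-plurisubharmonic. The $\gamma^0$-mean of $F$ is nonpositive by
Jensen's inequality, so $F\leq C$. Hence $\gamma$ is uniformly equivalent to
$\gamma^0$.

Now $F$ and $\del\delb F$ are bounded, so $F$ is bounded in $C^{1,\alpha}$. For
the complex Monge-Amp\`ere equation, a bound on $\del\delb h$ and a H\"older
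bound on $F$ give a $C^{2,\alpha}$ bound on $h$ for some $\alpha>0$ \cite{Wang}.
Finally, suppose $h$ is bounded in $C^{k,\alpha}$ with $k\geq2$. Then $\vp$ is
bounded in $C^{k-1,\alpha}$, and $\rho$ is bounded in $C^{k-2,\alpha}$ by
\eqref{normal}. Schauder estimates bound $F$ in $C^{k,\alpha}$ and then $h$ in
$C^{k+2,\alpha}$.
\end{proof}
\end{prop}

\begin{proof}[Proof of Theorem \ref{existthm}]
Let $I\subset\ft$ be the set of $\xi$ for which a $\xi$-solution exists. Both
surfaces carry K\"ahler-Einstein metrics \cite{Siu,TY}, which are toric by
Matsushima's theorem. So $0\in I$. By Lemma \ref{unique} and Proposition
\ref{estimates}, $I$ is closed.

For openness we use the argument of LeBrun and Simanca \cite{LS}. Let
$\Phi(\xi,h)$ be the difference of the two sides of \eqref{scalar}, for
invariant $h\in C^{4,\alpha}(M)$. At a solution its derivative in $h$ is
\[
f\longmapsto-\N_{\bi}\N_{\bj}(e^\vp f_{ij})
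=-\del_a\del_b\big(e^\vp H_{ac}H_{bd}\,\del_c\del_df\big).
\]
This operator is elliptic and self-adjoint. Its kernel on invariant functions
consists of the affine functions of $x$. By the implicit function theorem, for
nearby $\xi$ there is an $h$ such that $\Phi(\xi,h)=a(x)$ with $a$ affine. Then
\eqref{ibp} and Lemma \ref{futaki} give $\int a^2=\mathcal L(a)=0$. So $I$ is
open, and $I=\ft$.

Let $\gamma_\xi$ be the even $\xi$-solution, and put
$g_\xi=e^{\ip{\xi}{x}}\gamma_\xi$. This metric is static with $\lambda=1$ by
Proposition \ref{full}. It depends continuously on $\xi$ by Lemma \ref{unique}
and Proposition \ref{estimates}. Statement (1) is clear, and (2) follows from
Lemma \ref{futaki}.

To prove (3), let $g$ be a non-K\"ahler, conformally K\"ahler static metric,
normalized as in \eqref{normal}. Maximal tori of $\Aut(M)$ are conjugate, so by
Corollary \ref{toriccor} we may assume that $\gamma$ is $\TT$-invariant. By
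\eqref{bdry}, after a translation its polygon is $\Sigma_\xi$ and
$\vp=\ip{\xi}{x}$. Thus $\gamma$ is a $\xi$-solution, and Lemma \ref{unique}
applies. A K\"ahler static metric is, after scaling and an automorphism, a
$0$-solution.

The metric $g$ determines the normalized pair $(\gamma,\vp)$, and therefore the
vector field $\xi$. So an automorphism taking $g_\xi$ to $g_{\xi'}$ takes $\xi$
to $\xi'$. After composing with an element of the centralizer of $\xi'$, we may
assume that it normalizes $\TT^{\mathbb C}$. Then $\xi'\in W\xi$. Conversely,
$W$ acts on $M$ by automorphisms, and by uniqueness it permutes the metrics
$g_\xi$ accordingly.
\end{proof}

\section{The Pinching Theorem}

Now let $g$ be any static metric on a compact surface. All derivatives in this
section are taken with the Chern connection of $g$. Set
\[
B_{ij}=\N_iw_j+w_iw_j,\qquad \tau_{ij}=B_{ij}-B_{ji},\qquad D=A-\lambda/2 .
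\]
Since $T_{ij}^kw_k=0$, the form $\tau$ is $\del w$. Our convention for its norm
is $|\del w|=|\tau_{12}|$. The Chern curvature has no $(2,0)$ or $(0,2)$ part,
so on any tensor
\begin{equation}\label{20}
[\N_i,\N_j]=-(w_i\N_j-w_j\N_i),
\end{equation}
and likewise for barred indices. The following lemma replaces Lemma
\ref{bianchi} when no K\"ahler metric is available.

\begin{lemma}\label{identities}
A static metric on a surface satisfies
\begin{gather}
(\N_{\bi}+w_{\bi})B_{im}=0,\label{I}\\
(\N_{\bar m}+2w_{\bar m})(\N_m+2w_m)D=|\tau_{12}|^2-|B|^2
\leq\tfrac12|\tau_{12}|^2 .\label{III}
\end{gather}
\begin{proof}
Let $N_{i\bj}=\N_{\bj}w_i$ and $N^*_{i\bj}=\N_iw_{\bj}$. Both have trace $\nu$,
because $\sqrt{-1}\del\delb\omega$ is real. Let
$P_{i\bj}=\Omega_{i\bj k\bar k}$ be the Chern-Ricci form. Tracing the Bianchi
identity $\Omega_{i\bj k\bar l}-\Omega_{k\bj i\bar l}=-\N_{\bj}T_{ik\bar l}$
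gives
\[
\Omega_{m\bi i\bar k}=(S+\nu g-N)_{m\bar k}=(P+N^*)_{m\bar k}.
\]
Together with \eqref{surface} this yields
\[
P+N+N^*=(A+|w|^2)g-w\otimes\bar w .
\]
Apply $\del$ to this equation. The forms $P$ and $N^*$ are $\del$-closed, and
$(\del N)_{mi\bj}=\N_{\bj}\tau_{mi}$. Tracing over $i,\bj$ gives
\[
(\del_m+w_m)(A+|w|^2)-N^*_{m\bi}w_i+\nu w_m=(\N_{\bi}+w_{\bi})\tau_{mi}.
\]
Since $\del_m|w|^2=w_{\bi}\N_mw_i+N^*_{m\bi}w_i$ and $A+\nu=2D$, this is
\begin{equation}\label{II}
\del_mD+2Dw_m+B_{mi}w_{\bi}=(\N_{\bi}+w_{\bi})\tau_{mi}.
\end{equation}
On the other hand, commuting derivatives gives
\[
\del_mD=\N_m\N_{\bi}w_i=\N_{\bi}\N_mw_i-\Omega_{m\bi i\bar k}w_k
=\N_{\bi}\N_mw_i-Aw_m+N_{m\bi}w_i .
\]
So the left side of \eqref{II} equals $(\N_{\bi}+w_{\bi})B_{mi}$. This proves
\eqref{I}.

Now apply $\N_{\bar m}+2w_{\bar m}$ to \eqref{II}. By \eqref{I}, the term
$B_{mi}w_{\bi}$ contributes $B_{mi}\overline{B_{mi}}=|B|^2$. On the right side
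we use the conjugate of \eqref{20} to get
\[
\N_{\bar m}\N_{\bi}\tau_{mi}=-w_{\bar m}\N_{\bi}\tau_{mi},\qquad
\N_{\bar m}(w_{\bi}\tau_{mi})=|\tau_{12}|^2-w_{\bar m}\N_{\bi}\tau_{mi}.
\]
Hence the right side contributes $|\tau_{12}|^2$. Finally,
$|B|^2\geq|B_{12}|^2+|B_{21}|^2\geq\frac12|\tau_{12}|^2$.
\end{proof}
\end{lemma}

The Bochner formula for $B$ involves curvature components which the static
equation does not control. We avoid them by passing to a potential for $B$.

\begin{prop}\label{vanishing}
Let $g$ be static on a compact surface with $H^1(M,T^{1,0}M)=0$. Suppose there
is a real function $f$ such that $\lambda+\Delta f>2|w-\del f|^2$ everywhere.
Then $B=0$.
\begin{proof}
Regard $B_{ik}$ as a $(1,0)$-form in the index $i$, with values in
$\Lambda^{1,0}$. Equation \eqref{I} says that $\delb(B\wedge\omega)=0$. By Serre
duality $H^1(M,K_M\otimes\Lambda^{1,0})=0$, so $B\wedge\omega$ is $\delb$-exact.
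Thus there is a smooth section $\chi$ of $K_M\otimes\Lambda^{1,0}$ whose
components $\chi_k=\chi_{12,k}$ in any unitary frame satisfy
\[
B_{1k}=\N_{\bar2}\chi_k,\qquad B_{2k}=-\N_{\bar1}\chi_k .
\]
In particular $\tau_{12}=\N_{\bi}\chi_i$. From \eqref{20} and the definition of
$B$,
\[
\N_1B_{2k}-\N_2B_{1k}=\tau_{12}w_k-2(w_1B_{2k}-w_2B_{1k}).
\]
In terms of $\chi$ this is the linear equation
\begin{equation}\label{chi}
(\N_i+2w_i)\N_{\bi}\chi_k+w_k\N_{\bi}\chi_i=0 .
\end{equation}

Give $K_M\otimes\Lambda^{1,0}$ the metric $\|\cdot\|^2=e^{3f}|\cdot|^2$. The
$(1,0)$ part of its Chern connection is $\N'_i=\N_i+3f_i$, and the Bochner
formula reads
\[
\Delta\|\chi\|^2=\|\N'\chi\|^2+\|\delb\chi\|^2
+2\re\ip{\N'_i\N_{\bi}\chi}{\chi}+\ip{S\chi}{\chi}+(s+3\Delta f)\|\chi\|^2 .
\]
With $v=w-\del f$, equation \eqref{chi} becomes
\[
\N'_i\N_{\bi}\chi_k=(w_i-3v_i)\N_{\bi}\chi_k-w_k\N_{\bi}\chi_i .
\]

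Suppose $\chi\neq0$, and work at a maximum point of $\|\chi\|$. Add a constant
to $f$ so that $f=0$ there. As \eqref{chi} is linear, we may rescale $\chi$ and
choose the frame so that $(\chi_1,\chi_2)=(1,0)$. Put $a_i=\N_{\bi}\chi_1$ and
$b_i=\N_{\bi}\chi_2$. The vanishing of $\del\|\chi\|^2$ gives
$\N'_i\chi_1=-\bar a_i$, so $\|\N'\chi\|^2\geq|a|^2$. By \eqref{surface},
$S_{1\bar1}+s=3\lambda+|w_1|^2+2|w_2|^2$. Therefore
\begin{align*}
0\geq{}&2|a|^2+|b|^2+2\re\big(-3v_1a_1+(w_2-3v_2)a_2-w_1b_2\big)\\
&\qquad+3(\lambda+\Delta f)+|w_1|^2+2|w_2|^2\\
\geq{}&3(\lambda+\Delta f)-\tfrac92|v_1|^2-\tfrac12|w_2-3v_2|^2+2|w_2|^2\\
={}&3(\lambda+\Delta f)-\tfrac92|v_1|^2-6|v_2|^2+\tfrac32|w_2+v_2|^2 .
\end{align*}
The last line is at least $3(\lambda+\Delta f-2|v|^2)>0$, a contradiction. So
$\chi=0$ and $B=0$.
\end{proof}
\end{prop}

\begin{proof}[Proof of Theorem \ref{pinchthm}]
Suppose first that $g$ is conformally K\"ahler, so that $\del w=0$. If $g$ is
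K\"ahler then $A=\lambda>0$. Otherwise, in the normalization \eqref{normal},
$A=e^{-\vp}\cosh\vp>\frac12$. In both cases \eqref{pinch} holds.

Conversely, assume \eqref{pinch}. Then $D>0$ and $|\tau_{12}|^2<4AD$. Define $f$
by $D=e^{-2f}$. The left side of \eqref{III} equals
$D(-2\Delta f+4|w-\del f|^2+2\nu)$, and hence
\[
\lambda+\Delta f-2|w-\del f|^2\geq A-\frac{|\tau_{12}|^2}{4D}>0 .
\]
A del Pezzo surface of degree at least five has $H^1(M,T^{1,0}M)=0$. So
Proposition \ref{vanishing} gives $B=0$, and in particular $\del w=0$.

The Lee form $\theta=w+\bar w$ satisfies $d\omega=\theta\wedge\omega$. Thus
$d\theta$ is a primitive $(1,1)$-form. It is anti-self-dual and exact, so it
vanishes. Since $b_1(M)=0$ we have $\theta=d\vp$, and $e^{-\vp}g$ is K\"ahler.
\end{proof}

\begin{proof}[Proof of Corollary \ref{compcor}]
Within the space of static metrics, being conformally K\"ahler is an open
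condition by Theorem \ref{pinchthm}. It is also closed, since it is equivalent
to $d\theta=0$. It is invariant under scaling and automorphisms. By Theorem
\ref{existthm}, its image in the quotient is the connected set of classes of the
metrics $g_\xi$.
\end{proof}

\section{Further Questions}

The main remaining question is whether every static metric on a K\"ahler surface
is conformally K\"ahler. If so, Theorems \ref{classthm} and \ref{existthm} give
the complete classification on K\"ahler surfaces. The identities of section 6
cannot decide this without global input. They also hold for the homogeneous
static metric on a Hopf surface, where $A=0$ and $B=w\otimes w\neq0$.

It would also be interesting to understand HCF near the family $g_\xi$. The
functional $\mathbb F$ is constant along the family, so it does not distinguish
between these fixed points. We do not know which solutions of the normalized
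flow converge to a given $g_\xi$.

\begin{thebibliography}{99}

\bibitem{Abreu} M. Abreu, \emph{K\"ahler geometry of toric varieties and
extremal metrics}, Internat. J. Math. 9 (1998), 641--651.

\bibitem{CLW} X. Chen, C. LeBrun, B. Weber, \emph{On conformally K\"ahler,
Einstein manifolds}, J. Amer. Math. Soc. 21 (2008), 1137--1168.

\bibitem{Der} A. Derdzi\'nski, \emph{Self-dual K\"ahler manifolds and Einstein
manifolds of dimension four}, Compositio Math. 49 (1983), 405--433.

\bibitem{Don} S. K. Donaldson, \emph{Scalar curvature and stability of toric
varieties}, J. Differential Geom. 62 (2002), 289--349.

\bibitem{GI} P. Gauduchon, S. Ivanov, \emph{Einstein-Hermitian surfaces and
Hermitian Einstein-Weyl structures in dimension 4}, Math. Z. 226 (1997),
317--326.

\bibitem{Guan} D. Guan, \emph{On modified Mabuchi functional and Mabuchi moduli
space of K\"ahler metrics on toric bundles}, Math. Res. Lett. 6 (1999),
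547--555.

\bibitem{Gui} V. Guillemin, \emph{Kaehler structures on toric varieties},
J. Differential Geom. 40 (1994), 285--309.

\bibitem{Inoue} E. Inoue, \emph{Entropies in $\mu$-framework of canonical
metrics and K-stability, I}, arXiv:2101.11197.

\bibitem{LPV} R. Lafuente, M. Pujia, L. Vezzoni, \emph{Hermitian curvature flow
on unimodular Lie groups and static invariant metrics}, arXiv:1807.00059.

\bibitem{Lah} A. Lahdili, \emph{K\"ahler metrics with constant weighted scalar
curvature and weighted K-stability}, Proc. London Math. Soc. 119 (2019),
1065--1114.

\bibitem{LeB1} C. LeBrun, \emph{On Einstein, Hermitian 4-manifolds},
J. Differential Geom. 90 (2012), 277--302.

\bibitem{LeB2} C. LeBrun, \emph{Einstein metrics, harmonic forms, and symplectic
four-manifolds}, Ann. Global Anal. Geom. 48 (2015), 75--85.

\bibitem{LS} C. LeBrun, S. Simanca, \emph{Extremal K\"ahler metrics and complex
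deformation theory}, Geom. Funct. Anal. 4 (1994), 298--336.

\bibitem{PP} F. Pediconi, M. Pujia, \emph{Hermitian curvature flow on complex
locally homogeneous surfaces}, arXiv:1906.11676.

\bibitem{Siu} Y.-T. Siu, \emph{The existence of K\"ahler-Einstein metrics on
manifolds with positive anticanonical line bundle and a suitable finite symmetry
group}, Ann. of Math. 127 (1988), 585--627.

\bibitem{ST} J. Streets, G. Tian, \emph{Hermitian curvature flow}, J. Eur. Math.
Soc. 13 (2011), 601--634; arXiv:0804.4109.

\bibitem{TY} G. Tian, S.-T. Yau, \emph{K\"ahler-Einstein metrics on complex
surfaces with $C_1>0$}, Comm. Math. Phys. 112 (1987), 175--203.

\bibitem{WZ} X.-J. Wang, X. Zhu, \emph{K\"ahler-Ricci solitons on toric
manifolds with positive first Chern class}, Adv. Math. 188 (2004), 87--103.

\bibitem{Wang} Y. Wang, \emph{On the $C^{2,\alpha}$ regularity of the complex
Monge-Amp\`ere equations}, Math. Res. Lett. 19 (2012), 939--946.

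\end{thebibliography}

\end{document}
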